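\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Dressed chirplet chains: Optimal coherent detection of unmodeled gravitational wave chirps with a network of detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for gravitational wave (GW) chirps of unknown phase usually approximate the likelihood ratio maximized over all smooth chirps. The best network chirplet chain (BNCC) algorithm does so for a network of detectors. Here, we determine the ultimate sensitivity for this problem and construct a search which reaches it. Consider chirps of duration $T$ whose frequency has a second derivative bounded by $F''$. When the number of samples $N$ is large, we prove that detection has a sharp threshold at the squared network signal-to-noise ratio $\rho^2=\kappa T(2\pi F'')^{1/3}\propto N^{1/3}$, with a universal constant $0.29\le\kappa\le2.65$. Below it, no test does better than chance in the worst case. Above it, a path search costing $O(N^{4/3}\ln N)$ operations detects every such chirp, with different noise spectra in the detectors and with unknown sky position, polarization and slow amplitude modulation. We also prove that, if the noise level has an arbitrarily small fixed uncertainty, BNCC needs $\rho^2$ at least of order $N^{1/2}/\ln N$, and that even the exactly maximized likelihood ratio misses the optimal constant.
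\end{abstract}

\maketitle

\section{Summary}

An orbiting or spinning source with poorly known dynamics is expected to radiate a chirp whose phase is smooth but otherwise unknown. Chassande-Mottin and Pai \cite{bcc} covered this family with \textit{chirplet chains} (CC), templates whose frequency is a broken line. Pai, Chassande-Mottin and Rabaste \cite{bncc} extended the method to a network. Their BNCC algorithm approximates the generalized likelihood ratio test (GLRT) by a longest path in the Wigner-Ville (WV) distribution of two synthetic streams. It assumes a constant amplitude and identical noise spectra, and it is repeated over a sky grid. Its near-optimality rests on two unproved premises: that the WV approximation is accurate, and that the GLRT is optimal. The second is raised as an open question in \cite{bcc}.

Several other searches are available. They include chirplet path pursuit \cite{cpp,helgason}, seedless clustering \cite{seedless}, loosely coherent statistics \cite{loose} and hidden Markov models, which can also track the phase \cite{hmm}. The closest theoretical work is that of Helgason \cite{helgason} on smooth chirps, and that of Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{maze}. The latter replace the chirp by a path in a graph with independent noise at the nodes. They find the threshold up to logarithms on a lattice, and exactly on a binary tree, where the GLRT attains it. For chirps themselves, we know of no proof that a sharp threshold exists, nor of a search shown to attain it.

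This paper provides both. The order of magnitude $\rho^2\propto N^{1/3}$ is what a count of chirplets suggests, and we do not present it as new. Our result is optimality \textit{including the constant}. We keep the chains and the dynamic programming of \cite{bcc,bncc,cpp}. However, we use much longer chirplets, and we score each of them by a likelihood ratio averaged over curved deformations of its phase. We call this \textit{dressing} the chirplet.

In Sec.~\ref{sec:model}, we describe the signal and the network response. In Sec.~\ref{sec:kappa}, we define the critical constant $\kappa$ and bound it. In Sec.~\ref{sec:dcc}, we construct the \textit{dressed chirplet chain} (DCC) search and show that it succeeds above the threshold. In Sec.~\ref{sec:lower}, we show that all tests fail below it. In Sec.~\ref{sec:compare}, we show that BNCC and the exact GLRT are suboptimal. All results are analytical.

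\section{Smooth chirps in a network of detectors}
\label{sec:model}

\subsection{Chirp model}

The sampling interval is the unit of time, so that $T=N$. Detector $j=1,\ldots,d$ receives
\be
s_j(t)=\sqrt2\,\Re\big[c_j(t-\tau_j)\,e^{i\varphi(t-\tau_j)}\big],
\ee
with an unknown delay $|\tau_j|\le\tau_{\max}$. As in \cite{bcc,bncc}, the frequency $\nu=\varphi'/2\pi$ obeys\footnote{Bounds on the highest derivative are meant almost everywhere. Requiring that derivative to be continuous changes nothing, by approximation.}
\be
\label{eq:class}
0<\nu_-\le\nu\le\nu_+<1/2,\qquad |\nu'|\le F',\qquad |\nu''|\le F''.
\ee
The amplitude vector $\vec c(t)\in\C^d$ vanishes outside $[0,T]$. Inside, it satisfies $|\vec c'|\le\mu\max|\vec c|/T$. The model of \cite{bncc} is the case $\mu=0$, where $\vec c$ is set by the extended antenna pattern. A positive $\mu$ allows the amplitude and the polarization to vary.

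The noises are independent, stationary and Gaussian. Their spectra $S_j$ are known, smooth and positive, and may all be different.

We let $N\to\infty$ while $d$, $S_j$, $\nu_\pm$, $\tau_{\max}$, $\mu$, $F'T>0$ and $F''T^2>0$ stay fixed. This is the regime of a chirp which can sweep a fixed fraction of the band. We define the coherence time and the number of coherence times,
\be
t_c=(2\pi F'')^{-1/3}\asymp N^{2/3},\qquad K=T/t_c\asymp N^{1/3}.
\ee
Here $\asymp$ means equality up to constant factors. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Network response after whitening}

We whiten each stream, so that the data $\vec x[k]\in\mathbb R^d$ contain unit white noise. The network signal-to-noise ratio (SNR) $\rho$ is the norm of the whitened signal. Appendix~\ref{app:filter} shows that this signal equals
\be
\label{eq:white}
\sqrt2\,\Re\big[\vec w(k)e^{i\varphi(k)}\big],\qquad
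w_j(t)=c_j(t)\,e^{-2\pi i\tau_j\nu(t)}S_j(\nu(t))^{-1/2},
\ee
up to a remainder of norm $O(\rho/\sqrt N)$. It also shows that, uniformly over the model,
\be
\label{eq:w}
\sum_k|\vec w(k)|^2=\rho^2(1+o(1)),\qquad |\vec w|\le C\rho N^{-1/2},\qquad |\vec w'|\le C\rho N^{-3/2}.
\ee
The sky position, the polarization, the envelope and the noise spectra thus enter through a single vector, which is almost constant over a coherence time.

\section{The critical signal-to-noise ratio}
\label{sec:kappa}

\subsection{Reference problem}

We measure time in units of $t_c$ and call a phase \textit{admissible} if $|\theta'''|\le1$. In the reference problem, one observes
\be
dY=\sqrt\gamma\,e^{i\theta(t)}dt+dW,\qquad 0\le t\le L,
\ee
where the real and imaginary parts of $W$ are independent standard Brownian motions. The parameter $\gamma$ is the squared SNR per coherence time. We write $\langle Y,f\rangle=\Re\int f^*dY$. The law of the data is $P_\theta$, or $P_0$ for noise only, or $P_Q$ when $\theta$ is drawn from a prior $Q$. The likelihood ratio of $P_Q$ to $P_0$ is
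\be
\ell_Q=\int\exp\big(\sqrt\gamma\,\langle Y,e^{i\theta}\rangle-\gamma L/2\big)\,dQ(\theta).
\ee
Let $\Theta_L$ be the set of admissible phases with $|\theta'(0)|,|\theta'(L)|\le L^2/4$. They satisfy $|\theta'|\le L^2/2$ and $|\theta''|\le L$ throughout. Our central quantity is the smallest Kullback-Leibler divergence
\be
D_L(\gamma)=\inf_{Q\text{ on }\Theta_L}\KL(P_Q\|P_0).
\ee
It is nondecreasing in $\gamma$, since $\gamma$ can be lowered by adding noise.

We call \textit{score} any function $S$ of the data with $\E_0e^S\le1$. Jensen's inequality gives
\be
\label{eq:dv}
\E_QS\le\KL(P_Q\|P_0).
\ee
Conversely, fix $\eta>0$. The waveforms $e^{i\theta}$, $\theta\in\Theta_L$, have a finite net of mesh $\eta/(\gamma L)$ in the uniform norm. Let $Q$ be the prior on this net which maximizes the mutual information
\be
I(\theta;Y)=\gamma L/2-\KL(P_Q\|P_0).
\ee
The first-order optimality condition is $\KL(P_\theta\|P_Q)\le I(\theta;Y)$ at every point of the net \cite{gallager}. Equivalently, $\E_\theta\ln\ell_Q\ge\KL(P_Q\|P_0)$. Moving the signal by one mesh changes $\ln\ell_Q$ by at most $\eta$. Hence
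\be
\label{eq:score}
\E_\theta\ln\ell_Q\ge\KL(P_Q\|P_0)-\eta\ge D_L(\gamma)-\eta\qquad\text{for all }\theta\in\Theta_L.
\ee
Together with Eq.~(\ref{eq:dv}), this also shows that finitely supported priors suffice in the definition of $D_L$.

\subsection{Chirplet chains with exact residuals}
\label{sec:chain}

Take a grid with time step $L$ and angular frequency step $L^2/2$. Given an admissible phase $\theta$ on a long interval, let $m_b$ be the integer nearest to $2\theta'(bL)/L^2$. The nodes $m_b$ define a CC with two properties.

First, on each time bin, $\theta$ minus the quadratic phase of the chirplet belongs to $\Theta_L$. No approximation is involved. Second, the second differences of $\theta'$ at step $L$ are at most $L^2$, so that
\be
\label{eq:nine}
|m_{b+1}-2m_b+m_{b-1}|\le4.
\ee
Each chirplet therefore has at most nine successors, whatever the value of $L$.

\subsection{The divergence is either bounded or linear}

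Let $nL\le L'<(n+1)L$. The chains associated with $\Theta_{L'}$ have $|m_b|\le(n+1)^2+1$. Over the first $n$ bins, there are thus at most $Cn^49^n$ of them.

Along each chain, we demodulate every bin by its chirplet, apply the score of Eq.~(\ref{eq:score}), and add the results. Demodulation preserves the law of the noise and the bins are independent, so the sum is a score. The logarithm of the average of its exponential over the chains is again a score. We bound this average from below by the term of the signal's own chain, use Eq.~(\ref{eq:dv}), and let $\eta\to0$. This gives
\be
D_{L'}(\gamma)\ge n\,[D_L(\gamma)-\ln9]-\ln(Cn^4).
\ee
If $D_L$ exceeds $\ln9$ at one length, it therefore grows linearly.\footnote{Finite-size criteria of this kind are used for directed polymers \cite{polymer}, where the law of the path is given. Here the argument is applied to the infimum over all laws.} We define
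\be
\label{eq:kappa}
\kappa=\inf\{\gamma:\ D_L(\gamma)>\ln9\ \text{for some }L\}
\ee
and obtain
\begin{align}
\gamma<\kappa&\ \Longrightarrow\ D_L(\gamma)\le\ln9\ \text{ for all }L,\label{eq:below}\\
\gamma>\kappa&\ \Longrightarrow\ \liminf_{L\to\infty}D_L(\gamma)/L>0.\label{eq:above}
\end{align}
The constant $\kappa$ is a pure number, independent of the network and of the chirp parameters. In Appendix~\ref{app:bounds}, we prove
\be
\label{eq:bounds}
0.29\le\kappa\le\frac6\pi\,7^{1/6}<2.65.
\ee

\section{Network likelihood analysis: dressed chirplet chains}
\label{sec:dcc}

\subsection{The statistic}

Fix a target $\gamma>\kappa$ and numbers $\kappa<\gamma_0<\gamma_1<\gamma$. Choose a finite set $\mathcal U$ of unit vectors of $\C^d$ such that every unit vector $\vec v$ has $|\vec u^H\vec v|^2\ge\gamma_0/\gamma_1$ for some $\vec u\in\mathcal U$. By Eqs.~(\ref{eq:score}) and (\ref{eq:above}), there are a length $L$ and a finitely supported prior $Q$ such that, at level $\gamma_0$,
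\be
\label{eq:design}
\E_\theta\ln\ell_Q\ge\ln(9|\mathcal U|)+1\qquad\text{for all }\theta\in\Theta_L.
\ee
These choices are made once. They depend only on $\gamma$ and $d$.

In physical units, the grid of Sec.~\ref{sec:chain} has steps $\delta_t=Lt_c$ and $\delta_f=F''\delta_t^2/2$. It has $N_t=\lfloor K/L\rfloor$ time bins, and $N_f\asymp N^{2/3}$ frequency nodes cover the band. We keep the chirplets with $|m_{b+1}-m_b|\le N_r'=\lceil F'\delta_t/\delta_f\rceil+1\asymp N^{1/3}$. There are at most $N_c=(2N_r'+1)N_f$ per bin, and they contain the chain of every chirp obeying Eq.~(\ref{eq:class}).

Let $\xi$ be a chirplet with phase $\varphi_\xi$, on the bin starting at $t_b$. On this bin, we define the templates
\be
\vec h_{\xi\vec u\theta}[k]=\sqrt{2\gamma_0/t_c}\;\Re\big[\vec u\,e^{i\varphi_\xi(k)+i\theta((k-t_b)/t_c)}\big]
\ee
and the dressed score
\be
S_\xi=\ln\Big[\frac1{|\mathcal U|}\sum_{\vec u\in\mathcal U}\sum_\theta Q(\theta)\exp\Big(\langle\vec x,\vec h_{\xi\vec u\theta}\rangle-\tfrac12\|\vec h_{\xi\vec u\theta}\|^2\Big)\Big].
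\ee
The data enter through the synthetic streams $\vec u^H\vec x[k]$.\footnote{Unlike those of \cite{bncc}, these streams need no time shifts. By Eq.~(\ref{eq:white}), a delay acts within one bin as a phase factor, which $\vec u$ absorbs.} The DCC statistic is
\be
\label{eq:dcc}
\hat\Lambda=\max_{\text{chains}}\ \sum_{\xi\in\text{chain}}(S_\xi-\ln9).
\ee
The chains obey Eq.~(\ref{eq:nine}) and may start and end in any bin.

\subsection{False alarm probability}

In noise only, $\E e^{S_\xi}=1$ exactly, and different bins are independent. There are at most $N_tN_c9^{n-1}$ chains of $n$ chirplets. Replacing the maximum by a sum gives $\E e^{\hat\Lambda}\le N_t^2N_c$. By Markov's inequality, the decision rule
\be
\label{eq:rule}
\hat\Lambda\ge\ln(N_t^2N_c/\alpha)
\ee
has false alarm probability at most $\alpha$, for every $N$.

\subsection{Detection probability}
\label{sec:power}

We use two general facts. The first is Gaussian concentration \cite{blm}: a $\sigma$-Lipschitz function $F$ of unit white noise satisfies
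\be
\label{eq:conc}
\E e^{\lambda(F-\E F)}\le e^{\lambda^2\sigma^2/2}\qquad\text{for all real }\lambda.
\ee
The second is that $S_\xi$ and $\ln\ell_Q$ are convex functions of the data, with nonpositive mean in noise only. Once their mean is positive, it can only increase when the signal is scaled up.

Suppose first that $\rho^2=\gamma K$. By Eq.~(\ref{eq:w}), the function $t_c|\vec w|^2$ has average $\gamma+o(1)$ and derivative $O(1/N)$. It thus exceeds $\gamma_1$ on $n\ge cK$ consecutive bins.

Consider one of these bins. Let $\xi$ be the chirplet of the signal's chain, and choose $\vec u\in\mathcal U$ with $a^2\equiv t_c|\vec u^H\vec w(t_b)|^2\ge\gamma_0$. Let $\theta_*\in\Theta_L$ be the residual phase plus the constant $\arg\vec u^H\vec w(t_b)$. The variables $\langle\vec x,\vec h_{\xi\vec u\theta}\rangle$ form a Gaussian vector of fixed dimension. Its means and covariances are
\be
a\sqrt{\gamma_0}\int_0^L\cos(\theta_*-\theta)\,dt+o(1),\qquad
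\gamma_0\int_0^L\cos(\theta-\tilde\theta)\,dt+o(1).
\ee
Indeed, $\sqrt{t_c}\,\vec w$ varies by $o(1)$ over the bin, the terms at the difference frequency are Riemann sums, and those at the sum frequency are negligible by Appendix~\ref{app:filter}. The errors are uniform over the model.

These limits are the means and covariances of the reference problem with signal $ae^{i\theta_*}$. The expected logarithm of the sum over $\theta$ is a continuous function of them, and they range over a bounded set. Keeping only the term $\vec u$ in $S_\xi$, we get from Eq.~(\ref{eq:design}) and $a\ge\sqrt{\gamma_0}$ that
\be
\label{eq:margin}
\E S_\xi\ge\ln9+1-o(1).
\ee
By the second fact above, this remains true for $\rho^2\ge\gamma K$.

The sum in Eq.~(\ref{eq:dcc}) along these $n$ chirplets has mean at least $n(1-o(1))$ and Lipschitz constant $O(\sqrt n)$. By Eq.~(\ref{eq:conc}), it exceeds $n/2$ except with probability $e^{-cn}$. Since $\ln(N_t^2N_c)=O(\ln N)$, we obtain our first result.

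\medskip
\noindent\textbf{Result 1.} \textit{For every $\gamma>\kappa$, there is $c>0$ such that the following holds for large $N$ and any $\alpha\ge e^{-cK}$. The rule (\ref{eq:rule}) has false alarm probability at most $\alpha$, and it detects every chirp of Sec.~\ref{sec:model} with $\rho^2\ge\gamma K$ with probability at least $1-e^{-cK}$. The rule depends neither on $\mu$ nor on $\tau_{\max}$.}

\subsection{Estimation of computational cost}

Fix a bin, a slope, $\vec u$ and $\theta$. The correlations at all starting frequencies are given by one chirp-$z$ transform of size $O(N^{2/3})$, and the template norms by another. Dynamic programming then evaluates Eq.~(\ref{eq:dcc}) as $\max_\xi V_\xi$, where
\be
V_\xi=S_\xi-\ln9+\max\big(0,\ \max_{\xi'\to\xi}V_{\xi'}\big)
\ee
and $\xi'$ runs over at most nine predecessors. The total cost is $O(N_tN_r'N^{2/3}\ln N)=O(N^{4/3}\ln N)$.

When $\ln(1/\alpha)=O(\ln N)$, it is enough to process $\lceil\ln N\rceil$ evenly spaced runs of $\lceil\ln^2N\rceil$ bins. For large $N$, one run lies among the $n$ bins of Sec.~\ref{sec:power}, and its mean score dominates the threshold. The detection probability still tends to one for every $\gamma>\kappa$, at a cost $O(N\ln^4N)$.

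\section{No test succeeds below the critical value}
\label{sec:lower}

Equation~(\ref{eq:below}) bounds the divergence but does not make it small. We first show that any decrease of the amplitude makes the signal invisible. We then fit the signal into the constraints (\ref{eq:class}) and pass to the network.

\subsection{From bounded divergence to invisibility}
\label{sec:invisible}

Fix $\gamma<\gamma_1<\kappa$ and $\eta>0$. At level $\gamma_1$, take a prior on $\Theta_L$ with divergence at most 3. By the Arzel\`a-Ascoli theorem applied to $\theta'(Ls)/L^2$, $0\le s\le1$, we can split $\Theta_L$ into a number of cells independent of $L$, such that any two phases $\theta,\psi$ of one cell obey $|\theta'-\psi'|\le\eta L^2$ and $|\theta''-\psi''|\le\eta L$.

We condition the prior on its most probable cell and fix $\psi$ in that cell. We then add to the phase an independent term $\omega t$, with $\omega$ uniform on $[-\eta L^2,\eta L^2]$. The resulting phases are admissible and obey
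\be
\label{eq:tube}
|\theta'-\psi'|\le2\eta L^2,\qquad|\theta''-\psi''|\le\eta L.
\ee
Let $\ell$ be the likelihood ratio of this prior. Conditioning multiplies a likelihood ratio by at most a constant, and the frequency shift averages copies with the same law under $P_0$. By convexity, $\E_0\,\ell\max(\ln\ell,0)\le C$ uniformly in $L$.

Next, cut $[0,L]$ into windows of length $\delta=L/\lceil L^{3/2}\rceil$. The Fourier bases of the windows, multiplied by $1$ and $i$, form a real orthonormal basis. Let $s_i$ be the coordinates of the signal. On a window starting at $t_0$, $\theta'$ varies by at most $L\delta\le1/\delta$. An integration by parts bounds the $m$-th Fourier coefficient by
\be
\frac{C\sqrt\delta}{1+|m-\delta\theta'(t_0)/2\pi|}.
\ee
The shift $\omega$ spreads this peak over $R\asymp L^{3/2}$ values of $m$. The average of the bound over $\omega$ is $O(\sqrt\delta\ln R/R)$ within $2R$ of the center, and decays as $\sqrt\delta$ over the distance beyond. Its squares sum to $O(\delta\ln^2R/R)$. Summing over the windows and using Jensen's inequality for the remaining randomness, we find
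\be
\label{eq:infl}
J\equiv\sum_i(\E|s_i|)^2=O(L^{-1/2}\ln^2L).
\ee

We now use the noise sensitivity argument of Benjamini, Kalai and Schramm \cite{bks}, in its Gaussian form \cite{kms}. Let $T_\lambda f(Y)=\E f(\lambda Y+\sqrt{1-\lambda^2}\,W')$, with $W'$ an independent noise. For $\lambda^2=\gamma/\gamma_1$, $T_\lambda\ell$ is the likelihood ratio at level $\gamma$.

Put $f=\min(\ell,M)$ and $f_i=\partial_iT_{\sqrt\lambda}f$, where $\partial_i$ is the derivative in the $i$-th coordinate. Norms are taken under $P_0$. We have $\|f_i\|_1\le\|\partial_i\ell\|_1\le\E|s_i|$. The Hermite expansion gives $\sum_i\|f_i\|_2^2\le M^2\max_kk\lambda^k\le M^2/(1-\lambda)$. We apply in turn the Gaussian Poincar\'e inequality, Nelson's inequality $\|T_{\sqrt\lambda}f_i\|_2\le\|f_i\|_{1+\lambda}$ \cite{nelson}, and H\"older's inequality twice. With $\vartheta=(1-\lambda)/(1+\lambda)$,
\be
\mathrm{Var}\,T_\lambda f\le\sum_i\|T_{\sqrt\lambda}f_i\|_2^2
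\le\sum_i\|f_i\|_1^{2\vartheta}\|f_i\|_2^{2-2\vartheta}
\le J^\vartheta\Big(\frac{M^2}{1-\lambda}\Big)^{1-\vartheta}.
\ee
Moreover $\|\ell-f\|_1\le C/\ln M$. Letting $L\to\infty$ and then $M\to\infty$ gives $\|T_\lambda\ell-1\|_1\to0$.

In conclusion, \textit{for $\gamma<\kappa$ there are priors obeying Eq.~(\ref{eq:tube}) under which the total variation distance between the data and pure noise tends to zero.} We call such priors invisible.

\subsection{Fitting the chirp into the band}
\label{sec:fit}

Let $\nu_0$ be the center of the band. Suppose first that
\be
\label{eq:wide}
F'>F''T/2,\qquad \nu_+-\nu_->F''T^2/4.
\ee
We take $L=K$, subtract from $\theta$ the quadratic Taylor polynomial of $\psi$ at $L/2$, and add the carrier $\nu_0$. These deterministic modulations preserve invisibility. In physical units, Eq.~(\ref{eq:tube}) gives $|\nu'|\le(\frac12+\eta)F''T$ and $|\nu-\nu_0|\le(\frac18+2\eta)F''T^2$. For small $\eta$, Eq.~(\ref{eq:class}) holds with a constant envelope $\chi=1$.

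In the general case, fix a small $\epsilon$ and a multiple $n$ of four. Divide $[0,K]$ into $n$ pieces of length $L$, starting at times $t_b$, each followed by a gap of length $\epsilon L$. Let the signs $\sigma_b$ repeat the pattern $(+,-,-,+)$. Define $\Psi$ by zero initial data, $\Psi'''=\sigma_b\psi'''(t-t_b)$ on the pieces, and $\Psi'''=0$ in the gaps. Since $\sum\sigma_b=\sum\sigma_bt_b=0$ over each period, $\Psi'$ and $\Psi''$ return to zero after every four pieces. Hence $|\Psi'|\le CL^2$ and $|\Psi''|\le CL$, independently of $n$.

Draw independent phases $\theta_b$ from the invisible prior, with $\theta_b(0)$ and $\psi(0)$ taken in $[0,2\pi]$. On piece $b$, use the admissible phase $\Psi(t)+\sigma_b(\theta_b-\psi)(t-t_b)$. In each gap, join the deviations from $\Psi$ by the quintic which matches their values and first two derivatives. By Eq.~(\ref{eq:tube}), its third derivative is $O(\eta/\epsilon^3)+o(1)$, which is below one for small $\eta$. Finally, take a trapezoidal envelope $\chi$ which vanishes in the gaps and equals one on a fraction $1-2\epsilon$ of each piece.

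The data on each piece are obtained from reference data by a possible conjugation, a deterministic multiplication of modulus at most one, and the addition of noise. As $n$ is fixed, the whole signal is invisible. After adding the carrier, we have $|\nu'|\le CF''T/n$ and $|\nu-\nu_0|\le CF''T^2/n^2$. For large $n$, the chirp obeys Eq.~(\ref{eq:class}) and occupies an arbitrarily narrow band. Its envelope has $\mu=O(n/\epsilon)$.

\subsection{From the reference problem to the network}

Fix any delays $\tau_j$ and any nonzero antenna vector $\vec c_0$. Choose a smooth gain $\vec G(\nu)\in\C^d$, compactly supported in $(0,1/2)$, with $|\vec G|\le1$ and
\be
G_j(\nu)=\beta\,c_{0j}\,e^{-2\pi i\tau_j\nu}S_j(\nu)^{-1/2}
\ee
on the band occupied by the chirp. For white noises, the constant $\beta$ can be chosen so that $|\vec G|=1$ on that band. For colored noises, we can have $|\vec G|\ge1-\epsilon$ there if the band is narrow enough.

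We filter the complex data by $\vec G$, sample at integer times, and take $\sqrt2$ times the real part. By the sampling theorem, this map is a contraction. We can therefore add independent Gaussian noise to make the output noise white.

By Appendix~\ref{app:filter}, the output signal differs by $o(1)$ in norm from the whitened response to a chirp with $\vec c(t)=\beta\sqrt{\gamma/t_c}\,\chi(t)\vec c_0$. Such a difference changes the law of the data by $o(1)$ in total variation. This chirp is thus invisible, and it has $\rho^2\ge(1-C\epsilon)\gamma K$. Since $\epsilon$ and $\gamma<\kappa$ are arbitrary, we obtain the converse of Result 1.

\medskip
\noindent\textbf{Result 2.} \textit{Let $\gamma<\kappa$, and let $\mu$ be a sufficiently large constant. For every test with false alarm probability $\alpha$, some chirp of Sec.~\ref{sec:model} with $\rho^2\ge\gamma K$ is detected with probability at most $\alpha+o(1)$. This holds even if the sky position and the polarization are known. If the noises are white and Eq.~(\ref{eq:wide}) holds, it is true with $\mu=0$, that is, for the constant-amplitude model of \cite{bncc}.}

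\section{Comparison with earlier statistics and discussion}
\label{sec:compare}

\subsection{Criterion}

The BNCC and GLRT statistics are homogeneous of degree two in the data. We say that such a statistic $\Lambda$ is \textit{blind} to a signal $\vec s$ in the noise $\vec n$ if, for every $\eta>0$,
\be
\Lambda(\vec s+\vec n)\le(1+\eta)\Lambda(\vec n)
\ee
with probability tending to one. The signal then has less effect than any fixed increase of the noise level. If a threshold keeps the false alarm probability below $\alpha$ at noise variance $1+\eta$, it detects $\vec s$ in unit noise with probability at most $\alpha+o(1)$. We make no claim about thresholds tuned to an exactly known noise level.

The DCC search tolerates such an uncertainty. After the data are divided by $\sqrt{1+\eta}$, we have $\E_0e^{S_\xi}\le1$ for all variances in $[1,1+\eta]$. The mean in Eq.~(\ref{eq:margin}) changes by $O(\eta)$, so that Result 1 persists for a small fixed $\eta$.

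\subsection{The BNCC statistic}

In our regime, the tight grid prescribed in \cite{bcc} and adopted in \cite{bncc} has $N_t\asymp N_r'\asymp N^{1/2}$, $N_f\asymp N$, and a bound $N_r''\ge2$ on second differences. The cost formula of \cite{bncc} then gives an order $N^{5/2}$ per sky position.

The WV approximation treats the distribution of a chirp as a line one bin wide. For a cubic phase, however, the distribution is lower than this by a factor $N^{1/3}$. Appendix~\ref{app:wv} shows that such a chirp changes the statistic by $O(\rho^2N^{-1/3}+\rho\sqrt{\ln N})$, whereas noise alone gives a value at least of order $N^{1/4}$.

\medskip
\noindent\textbf{Result 3.} \textit{In white noise, with the sky position known and the delays compensated, BNCC on its tight grid is blind to a constant-amplitude cubic-phase chirp whenever $\rho^2=o(N^{1/2}/\ln N)$.}

\medskip
The DCC search thus lowers the required amplitude by a factor at least of order $N^{1/12}/\sqrt{\ln N}$.

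\subsection{The exact GLRT}

One may ask whether an exhaustive template search would be optimal. We examine this in the reference problem with $L=K$, which corresponds to a known direction and polarization. Let $\mathcal C$ be the set of admissible phases with $|\theta''|\le c_1L$ and $|\theta'|\le c_2L^2$, where $c_1>1/2$ and $c_2>1/8$ as in Eq.~(\ref{eq:wide}). The GLRT statistic is $G(Y)^2/L$, with
\be
G(Y)=\sup_{\theta\in\mathcal C}\langle Y,e^{i\theta}\rangle.
\ee
In noise only, $G/L$ tends to a constant $g$. For most chirps, the best template follows the signal and also deforms to fit the noise. When $\theta'''$ stays at its limit, no such freedom is left, and the signal must beat the noise maximum unaided. Appendix~\ref{app:glrt} turns this observation into a proof.

\medskip
\noindent\textbf{Result 4.} \textit{We have $g^2>\kappa$ strictly. In the reference problem, the exact GLRT is blind to the chirp $\theta_0=(t-L/2)^3/6$ for all $\gamma\le g^2$.}

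\medskip
Under the above criterion, the answer to the optimality question of \cite{bcc} is therefore negative.

\section{Concluding remarks}

The worst-case detection of a smooth chirp becomes possible at the network SNR
\be
\rho_*=\sqrt\kappa\,(2\pi F''T^3)^{1/6},
\ee
and the DCC search comes within any fixed factor of this value. To leading order, nothing is lost by not knowing the sky position or the polarization. The reason is that they cost a fixed amount $\ln|\mathcal U|$ per chirplet, while above the threshold the evidence grows linearly with the chirplet length. Different noise spectra and amplitude modulation, both left for future work in \cite{bncc}, require no change to the statistic.

Several limitations remain. The constant $\kappa$ is characterized by Eq.~(\ref{eq:kappa}), but we locate it only within the bounds (\ref{eq:bounds}). For strictly constant amplitudes, Result 2 requires white noise and Eq.~(\ref{eq:wide}). The false alarm bound holds at every $N$, whereas the sensitivity statements are asymptotic. The prefactor of the cost contains the number of templates per chirplet, which may be very large when $\gamma$ is close to $\kappa$ or $d$ is large. The gain at the block lengths used in practice, and in non-Gaussian noise, remains to be measured.

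\appendix

\section{Filtering a slow chirp}
\label{app:filter}

Let $z=c_je^{i\varphi}$ and $A=\max|\vec c|$. Let the filter $H$ be a complex measure with $\int(1+u^2)\,d|H|(u)\le C$ and gain $\hat H$. This covers whitening, bounded delays and the filter $\vec G$. When $t$ and $t-u$ are both in $[0,T]$, Taylor's formula gives
\be
|z(t-u)-z(t)e^{-2\pi i\nu(t)u}|\le CA(|u|+u^2)/N.
\ee
When only one of them is, the difference is at most $A$, and $|u|$ is at least the distance $r(t)$ from $t$ to $\{0,T\}$. Hence
\be
|(H*z)(t)-\hat H(\nu(t))z(t)|\le CA\big[N^{-1}1_{[0,T]}(t)+(1+r(t)^2)^{-1}\big].
\ee
Sampled at integer times, this error has norm $O(A)$.

Next, suppose that the increments of a sequence $\Phi_k$ stay at a fixed distance from $2\pi\mathbb Z$ and have total variation $O(1)$. Write $e^{i\Phi_k}=(e^{i\Phi_{k+1}}-e^{i\Phi_k})/(e^{i(\Phi_{k+1}-\Phi_k)}-1)$ and sum by parts. This shows that the partial sums of $e^{i\Phi_k}$ are $O(1)$. The hypothesis holds for the sum of any two of our signal or template phases, because the band avoids $0$ and $1/2$.

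A second summation by parts shows that the squared norm of the signal (\ref{eq:white}) is $\sum|\vec w(k)|^2+O(A^2)$. The bound on $\vec c'$ gives $\sum|\vec w(k)|^2\asymp NA^2$ and $|\vec w'|\le CA/N$. Thus $A\asymp\rho/\sqrt N$, and Eq.~(\ref{eq:w}) follows.

\section{Bounds on the critical constant}
\label{app:bounds}

\subsection{Upper bound}

We use the following theorem of Aishwarya and Li \cite{kp}. For a prior on finitely many signals in white Gaussian noise, moving the signals so that no pairwise distance increases cannot increase the mutual information.

Take $\theta\in\Theta_L$ with $\theta(0)\in[0,2\pi]$, and write $\theta=\sum_{k\ge1}a_ke_k+p$. Here $e_k$ are the real orthonormal Fourier modes, of angular frequency $\omega_k\ge\pi k/L$, and the series is the periodic function whose third derivative is $\theta'''$ minus its mean. Then $\sum\omega_k^6a_k^2\le L$, and $p$ is a cubic of norm $O(L^4)$. For two such phases,
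\be
\|e^{i\theta}-e^{i\tilde\theta}\|^2\le(1+1/L)\sum_k(a_k-\tilde a_k)^2+(1+L)\|p-\tilde p\|^2.
\ee
The theorem, followed by the capacity bound for each scalar Gaussian channel, gives for any finitely supported prior
\be
2I(\theta;Y)\le\sum_k\ln\big[1+\gamma(1+1/L)\E a_k^2\big]+O(\ln L).
\ee
For $x\ge0$, we have $\ln(1+x)\le yx+(y-1-\ln y)1_{y<1}$. We apply this with $y=\omega_k^6/7$ and put $\Omega=7^{1/6}$. The second term decreases with $\omega_k$, so its sum is at most
\be
\frac L\pi\int_0^\Omega\big[(\omega/\Omega)^6-1+6\ln(\Omega/\omega)\big]d\omega=\frac{36\,\Omega L}{7\pi}.
\ee
The first terms sum to at most $\gamma(L+1)/7$. Therefore $2D_L/L\ge\frac67(\gamma-6\Omega/\pi)-o(1)$, which proves $\kappa\le6\Omega/\pi$.

\subsection{Lower bound}

We use the second moment method with an unpredictable path, as in \cite{maze}. Let $L$ be a multiple of $h=6$, and $I_k=[kh,(k+1)h]$ for $k\ge0$. Let $b(t)$ take the values $+j,-j,+j$ for the durations $h/4,h/2,h/4$, with $j=16\pi/h^3$. Used as a third derivative, it advances the phase by $jh^3/32=\pi/2$ and leaves the final frequency and slope unchanged.

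Starting from zero initial data, set $\theta'''=v_k+\zeta_kb(t-kh)$ on $I_k$. The $\zeta_k$ are random signs, the $v_k$ are uniform on $[-v,v]$ with $v=1-j$, and all are independent. If $\Delta$ is the difference of two independent phases, then
\be
\E_0\ell_Q^2=\E\exp\Big(\gamma\sum_kX_k\Big),\qquad X_k=\int_{I_k}\cos\Delta\,dt.
\ee
We discard $X_0$, which is at most $h$. By the Cauchy-Schwarz inequality, it suffices to bound $\E\exp(2\gamma\sum X_k)$ over the indices of one parity. Each interval $I_l$ of the other parity multiplies all later $X_k$ by the random sign $\zeta_l\tilde\zeta_l$. Given the other variables, the terms of the sum therefore carry independent signs, and the expectation equals
\be
\E\prod_k(1+A_k),\qquad A_k=\cosh(2\gamma X_k)-1\le[\cosh(2\gamma h)-1]X_k^2/h^2.
\ee

Condition on everything up to $I_l$, and let $M=k-l-1$, an odd number. Take $s,t\in I_k$ with midpoint $kh+r$. The variables $v$ of the $M$ intermediate intervals contribute to $\Delta(t)-\Delta(s)$ an independent term $(t-s)Z_r$, where
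\be
Z_r=\sum_{m=1}^M(v_{k-m}-\tilde v_{k-m})\,h\,[r+(m-\tfrac12)h].
\ee
Its characteristic function is nonnegative, and integrates to $2\pi$ times the density of $Z_r$ at zero.

Ball's cube slicing theorem \cite{ball} states that $\sum a_iU_i$, with $U_i$ independent and uniform on $[-1,1]$, has density at most $(2\sum a_i^2)^{-1/2}$. Since $\sum_{m\le M}(m-\frac12)^2\ge M^3/4$, the density of $Z_r$ is at most $1/(vh^2M^{3/2})$. Expanding $X_k^2\le|\int_{I_k}e^{i\Delta}dt|^2$ as a double integral, we find that the conditional mean of $X_k^2$ is at most $2\pi/(vhM^{3/2})$. The conditional mean of $\sum_{k>l}A_k$ is thus at most
\be
q=[\cosh(2\gamma h)-1]\,\frac{2\pi}{h^3-16\pi}\sum_{M\text{ odd}}M^{-3/2}.
\ee
For $\gamma=0.29$, the three factors are below $15.25$, $0.038$ and $1.69$, so that $q<0.98$. We expand the product and sum over the last index first, as in Khas'minskii's lemma \cite{khas}. This gives $\E\prod(1+A_k)\le\sum_mq^m<50$.

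Finally, $\theta'(L)$ has zero mean and variance $O(L^3)$, so $\Theta_L$ has probability at least $1/2$ for large $L$. Conditioning on it multiplies $\E_0\ell_Q^2$ by at most four. Since $\KL(P_Q\|P_0)\le\ln\E_0\ell_Q^2$, the divergence $D_L(0.29)$ stays bounded along these $L$. By Eq.~(\ref{eq:above}), $\kappa\ge0.29$.

\section{The Wigner-Ville path integral}
\label{app:wv}

Up to constant phases, the synthetic streams of \cite{bncc} are real. Each is a chirp of amplitude $O(\rho/\sqrt N)$ plus unit white noise, and the two noises are independent. For one stream $y$, the path integral is
\be
\label{eq:wv}
\frac2N\sum_{p,q=0}^{N-1}y[p]\,y[q]\cos\frac{\pi m_n(p-q)}N,\qquad n=\Big\lceil\frac{p+q}2\Big\rceil,
\ee
where $m_n$ is the integer nearest to $2N$ times the frequency of the chain at time $n$. The statistic adds the two streams and maximizes over the chains. We take a cubic phase obeying Eq.~(\ref{eq:class}), with $\varphi'''\asymp N^{-2}$ and $\varphi''\asymp N^{-1}$ throughout.

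\paragraph*{Signal term.} Fix $p+q$. The product of two signal samples involves $\varphi(p)-\varphi(q)$, a cubic in the lag with third derivative of order $N^{-2}$. It also involves $\varphi(p)+\varphi(q)$, a quadratic with second derivative of order $N^{-1}$. Their first derivatives have a bounded range and are monotone on at most two intervals. Poisson summation (\cite{titch}, Lemma 4.7) thus reduces each sum to $O(1)$ integrals, with an error $O(1)$.

Van der Corput's lemma \cite{stein} states that $|\int e^{if}|\le C_k\lambda^{-1/k}$ on any interval where $|f^{(k)}|\ge\lambda$, for $k\ge2$. The sums are therefore $O(N^{2/3})$, uniformly in $m_n$. The signal contributes $O(\rho^2N^{-1/3})$ to every chain.

\paragraph*{Cross term.} The part of Eq.~(\ref{eq:wv}) due to one chirplet is a symmetric quadratic form. Each row has $O(N^{1/2})$ entries of size at most $2/N$, so its operator norm is $O(N^{-1/2})$. Its signal-noise cross term is Gaussian with standard deviation $O(\rho N^{-1/2})$. As there are polynomially many chirplets, all these terms are $O(\rho N^{-1/2}\sqrt{\ln N})$ with probability tending to one. Along any chain, they sum to $O(\rho\sqrt{\ln N})$.

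\paragraph*{Noise term.} Choose two adjacent frequency nodes near $\nu_0$ with different rounded indices. The midpoint between them rounds differently from at least one of the two, which we take as the level of a flat chain. Group the bins in $[N/4,3N/4]$ into pairs. In each pair, we are free to move the middle node to the other level. Let $B_i$ be the resulting change of the path integral in noise only.

This move changes $m_n$ into some $m_n'$ with $1\le|m_n-m_n'|\le C$, for at least $cN^{1/2}$ values of $n$. For each of them the lags cover $|k|\le N/2-1$, and
\be
\sum_{|k|\le N/2-1}\sin^2\frac{\pi(m_n+m_n')k}{2N}\,\sin^2\frac{\pi(m_n-m_n')k}{2N}\ge cN,
\ee
because the first factor oscillates around $1/2$ while the second varies slowly. The variance of a Gaussian quadratic form is twice the sum of its squared entries. Hence $\E B_i^2\ge cN^{-1/2}$.

For a quadratic polynomial of Gaussian variables, the Carbery-Wright inequality \cite{cw} gives $P(|B_i|\le\epsilon\|B_i\|_2)\le C\sqrt\epsilon$. By Markov's inequality, at least half of the $|B_i|$ exceed $c\epsilon N^{-1/4}$ with probability $1-O(\sqrt\epsilon)$. The flat chain and $\sum B_i$ have bounded means and variances. The best of our chains gains $\frac12\sum(B_i+|B_i|)$ over the flat one. The statistic therefore exceeds $c\epsilon N^{1/4}$ with probability $1-O(\sqrt\epsilon)-o(1)$.

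If $\rho^2=o(N^{1/2}/\ln N)$, the signal and cross terms are $o(N^{1/4})$. This proves Result 3.

\section{The maximized likelihood ratio}
\label{app:glrt}

\subsection{Noise only}

Let $g_L=\E\sup_{\Theta_L}\langle W,e^{i\theta}\rangle$, which is finite by an integration by parts. Such a supremum is $\sqrt L$-Lipschitz. By Eq.~(\ref{eq:conc}), the expected maximum of $M$ of them exceeds their largest mean by at most $\sqrt{2L\ln M}$.

For $(n-1)L<L'\le nL$, extend the phases of $\Theta_{L'}$ quadratically to $[0,nL]$, which cannot lower the expected supremum. The chains of Sec.~\ref{sec:chain} give $g_{L'}\le ng_L+\sqrt{2nL\ln(Cn^49^n)}$. Thus $\limsup g_{L'}/L'\le g_L/L+\sqrt{2\ln9/L}$, and $g_L/L$ converges to a finite limit $g$.

Each cell of Sec.~\ref{sec:invisible} is mapped into $\mathcal C$ by subtracting a fixed quadratic, as in Sec.~\ref{sec:fit}. Since their number is bounded, $G(W)\ge gL-o(L)$ with probability tending to one.

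\subsection{The cubic chirp}

Let the signal have phase $\theta_0$, and put $\Delta=\theta_0-\theta$ for a template $\theta\in\mathcal C$. Since $\Delta'''\ge0$, the set where $|\Delta''|\le1/L$ is an interval. Cut $[0,L]$ into segments of length $h=L/\lceil\sqrt L\rceil$, and let $I$ be the union of the segments contained in that interval. By van der Corput's lemma, the signal contributes at most $\sqrt\gamma\,|I|+O(\sqrt L)$ to $\langle Y,e^{i\theta}\rangle$.

The complement of $I$ consists of at most two intervals, taken from a family of $O(L)$. On each such interval $J$, the templates lie in polynomially many copies of $\Theta_{|J|}$ shifted by quadratics. With probability tending to one, the noise thus contributes at most $g(L-|I|)+o(L)$ there, for all templates at once.

On a segment of $I$, there is $\omega\in\mathbb Z/h$ such that $\Delta-\omega t$ has total variation at most 2. After an integration by parts, the noise contribution is at most three times the largest modulus of a partial integral of $e^{-i\theta_0+i\omega t}dW$ on the segment. These integrals are polynomially many Brownian motions, so they are all $O(\sqrt{h\ln L})$ with probability tending to one. The total over $I$ is $o(L)$.

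Altogether, $G(Y)\le\max(\sqrt\gamma,g)L+o(L)$. This proves that $G(W)/L\to g$. It also proves blindness for $\gamma\le g^2$, once we know that $g>0$.

\subsection{Strict inequality}

Take $1/4\le\gamma<\kappa$ and a prior $Q$ on $\Theta_L$ with divergence at most 3. Equations~(\ref{eq:dv}) and (\ref{eq:conc}) give
\be
\label{eq:transport}
\E_Q\sup_{\Theta_L}\langle Y,e^{i\theta}\rangle\le g_L+\sqrt{6L}.
\ee
We now bound the left-hand side from below. Use $n=\lfloor L/h\rfloor$ segments of a large fixed length $h$. Call a segment \textit{saturated} if the mean of $\theta'''$ on it exceeds $1-h^{-4}$ in absolute value.

\paragraph*{Few segments are saturated.} At the start of each segment, record $\theta\bmod2\pi$, $\theta'$ and $\theta''$ to the precisions $h^{-1}$, $h^{-2}$ and $h^{-3}$. Record also whether the segment is saturated, and with which sign. There are at most $L^Ch^{Cn}$ possible records.

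On a saturated segment, the record determines the phase to within $O(1/h)$. For each record, form the template of amplitude $\sqrt\gamma$ which has this phase on the saturated segments and vanishes elsewhere. The logarithm of the average likelihood ratio of these templates is a score. The correct template gains at least $\gamma h/4$ on average per saturated segment. If $n_s$ is their number, Eq.~(\ref{eq:dv}) gives
\be
\tfrac14\gamma h\,\E n_s\le3+Cn\ln h+C\ln L.
\ee
We fix $h$, independently of $\gamma$, so that $\E n_s\le n/8$ for large $L$. Group the segments four by four. On average, at least $n/8-1$ groups contain no saturated segment.

\paragraph*{Each such group allows a deformation.} On its four segments, consider the measures with densities $1-\theta'''$, $1+\theta'''$, $1-\theta'''$ and $1+\theta'''$. Each has mass at least $h^{-3}$. Some nonzero linear combination of them annihilates $1$, $t$ and $t^2$. Its coefficients must alternate in sign, since otherwise a polynomial of degree at most two with matching signs would have a positive integral. We normalize them to have signs $(+,-,+,-)$ and largest modulus one.

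Let $p'''$ be the density of this combination, with zero initial data for $p$. Then $p$, $p'$ and $p''$ vanish at both ends of the group, and $\theta+\lambda p\in\Theta_L$ for $0\le\lambda\le1$. Moreover $|p'''|\le2$ and $\max|p''|\ge h^{-3}/2$. These conditions confine $p$ to a compact subset of $C^2$ which excludes zero. For a small fixed $\lambda$, the distance $\sigma=\|e^{i(\theta+\lambda p)}-e^{i\theta}\|$ therefore lies between two positive constants.

The deformation changes $\langle Y,e^{i\theta}\rangle$ by $\sigma Z-\sqrt\gamma\,\sigma^2/2$, where $Z$ is standard normal. Accepting it only when this change is positive gains at least a positive constant on average, uniformly in $\gamma\le2.65$. The groups can be deformed independently of each other.

The left-hand side of Eq.~(\ref{eq:transport}) is thus at least $(\sqrt\gamma+c)L$ for large $L$, with $c>0$ independent of $\gamma$. Letting $L\to\infty$ and then $\gamma\to\kappa$ gives $g\ge\sqrt\kappa+c$. This completes the proof of Result 4.

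\end{document}
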